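# Irreducibility of minimal symplectic four-manifolds by conjugating a summand

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of Kotschick's theorem on connected sum decompositions of minimal symplectic four-manifolds, and of his construction of irreducible four-manifolds that are not almost complex. The proof does not invoke Donaldson's diagonalization theorem, the connected sum vanishing theorem, or a gluing theorem for monopoles. One lemma, proved here by linear estimates and a straight-line homotopy, replaces all three.

## 1. The theorems, earlier proofs, and what is new

Four-manifolds are smooth, closed, oriented and, unless stated otherwise, connected. A symplectic four-manifold is *minimal* if it contains no symplectically embedded sphere of square −1. A four-manifold is *irreducible* if in every connected sum decomposition one summand is a homotopy sphere.

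We prove both theorems of [K1] at full strength.

**Theorem A** ([K1, Theorem 2]). *Let $X$ be a minimal symplectic four-manifold with $b^+(X)>1$. If $X\cong X_1\#X_2$, then one of the $X_i$ is an integral homology sphere whose fundamental group has no non-trivial finite quotient.*

In particular, $X$ is irreducible if $\pi_1(X)$ is residually finite.

**Theorem B** ([K1, Theorem 1]). *There are irreducible four-manifolds with indefinite intersection form, fundamental group $\mathbb Z/2$, and $b^+\equiv b^-\equiv0\pmod 2$.*

### Earlier proofs

Theorem A was published in [K2]. Hamilton and Kotschick [HK] extended it to $b^+=1$. Their argument, read for $b^+>1$, is the simplest I know, since it avoids the simple type theorem used in [K1]. It rests on four results:

1. The vanishing theorem for connected sums, through [KMT].
2. Donaldson's diagonalization theorem for arbitrary fundamental group [D].
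3. The gluing formula for an arbitrary negative definite summand, including the case of obstructed gluing. Complete proofs are due to Bauer [B] and Frøyshov [F].
4. Taubes's theorems [T1, T2], in the refined form that gives disjoint embedded curves for a generic almost complex structure.

The proof of Theorem B in [K1] uses items 1 and 2. Items 1–3 remain the standard route to irreducibility; see for example [SS, Lemma 2.3].

### What is new

We use none of items 1–3. From item 4 we need only non-vanishing and the existence of possibly singular curves. There are two changes.

* Earlier proofs diagonalize the form of a summand $N$ and reverse the sign of one basis vector. We conjugate the spin$^c$ structure on all of $N$, which needs no basis. If $E$ is the component in $N$ of the canonical class $K$, both theorems reduce to
$$0\le K\cdot E=E^2\le -b_2(N).$$
The last inequality is an index count.
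* We prove directly that this conjugation preserves the Seiberg–Witten invariant mod 2. The method of images exhibits the equations on $M\#N$ as a small perturbation of those on $M\sqcup N$. We then count solutions using only the subgroup $\{\pm1\}\subset U(1)$, which conjugation fixes. No removal of singularities, analysis near reducibles, or obstruction bundle is needed.

Section 3 is the counterpart of the earlier proofs. Section 4 replaces the three theorems they quote. As in those proofs, Taubes's existence theorem is an input to Theorem A. Some result of this kind is unavoidable, because Theorem A produces a symplectic sphere from a smooth splitting $M\#\overline{\mathbb{CP}}{}^2$.

The strategy of changing the spin$^c$ structure on a summand, the covering trick, and the examples for Theorem B are Kotschick's [K1, KMT]. Comparing the monopole maps of $M\#N$ and $M\sqcup N$ by a homotopy is Bauer's idea [B], and I follow his treatment of $H^1$. The use of conformal invariance on connected sums follows [DK, Chapter 7].

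## 2. Quoted facts

**Foundations** (see [M]). For a spin$^c$ structure $\mathfrak s$ put
$$d(\mathfrak s)=\tfrac14\big(c_1(\mathfrak s)^2-\sigma\big)+b_1-b^+-1 .$$
If $b^+>0$, then for a generic perturbation the Seiberg–Witten moduli space has no reducibles and is a compact manifold of dimension $d(\mathfrak s)$, cut out transversely. In particular it is empty if $d(\mathfrak s)<0$.

If $b^+>1$ and $d(\mathfrak s)=0$, the parity $SW(\mathfrak s)\in\mathbb Z/2$ of its number of points is independent of the metric and perturbation. Complex conjugation carries the equations for $\mathfrak s$ to those for $\bar{\mathfrak s}$.

We also use the *Weitzenböck bound*: the spinor of a solution is bounded pointwise in terms of the suprema of the absolute scalar curvature and of the perturbation.

A spin$^c$ structure on $M\#N$ is uniquely of the form $\mathfrak s=\mathfrak s_M\#\mathfrak s_N$, and
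$$d(\mathfrak s)=d(\mathfrak s_M)+d(\mathfrak s_N)+1. \tag{1}$$

**Curves.** Let $(X,\omega)$ be symplectic with $b^+>1$, and fix any compatible almost complex structure $J$. A *curve* is the image of a simple $J$-holomorphic map from a closed connected Riemann surface. A class is *effective* if it is Poincaré dual to a possibly empty sum of curves with positive multiplicities.

The canonical spin$^c$ structure $\mathfrak s_\omega$ satisfies $c_1(\mathfrak s_\omega)=-K$, $d(\mathfrak s_\omega)=0$ and $\bar{\mathfrak s}_\omega=\mathfrak s_\omega+K$.

**(T)** [T1, T2] *We have $SW(\mathfrak s_\omega)=1$. If $d(\mathfrak s_\omega+E)=0$ and $SW(\mathfrak s_\omega+E)=1$, then $E$ is effective.*

By conjugation, $K$ is therefore effective. For Kähler surfaces, (T) is Witten's much easier computation [W].

**(I)** [MS, §2.6] *Distinct curves have non-negative intersection number. A curve $C$ with domain of genus $g$ satisfies $C^2+K\cdot C\ge 2g-2$, with equality only if it is embedded.*

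## 3. Proofs of the theorems

The following lemma is proved in Section 4. Its statement also follows from the known connected sum theorems; it is the direct proof that is new.

**Splitting Lemma.** *Let $X=M\#N$ with $b^+(X)>1$. Suppose that $\mathfrak s=\mathfrak s_M\#\mathfrak s_N$ has $d(\mathfrak s)=0$ and $SW(\mathfrak s)=1$.*

*(a) If $b^+(M)>0$, then $d(\mathfrak s_M)\ge0$. The same holds for $N$.*

*(b) $SW(\mathfrak s_M\#\bar{\mathfrak s}_N)=1$.*

**Proposition.** *Let $X=M\#N$ be symplectic, with $b^+(X)>1$ and $b^+(M)>0$. Then $\pi_1(N)$ has no non-trivial finite quotient. The component $E\in H^2(N)\subset H^2(X)$ of $K$ is effective, and $K\cdot E\le-b_2(N)$.*

*Proof.* Write $\mathfrak s_\omega=\mathfrak s_M\#\mathfrak s_N$. By (a), $d(\mathfrak s_M)\ge0$, so (1) gives $d(\mathfrak s_N)\le-1$. By (a) again, $b^+(N)=0$. The inequality $d(\mathfrak s_N)\le-1$ now reads
$$\tfrac14\big(E^2+b_2(N)\big)+b_1(N)\le0 .$$
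Hence $K\cdot E=E^2\le-b_2(N)$. Since $\mathfrak s_M\#\bar{\mathfrak s}_N=\mathfrak s_\omega+E$, the class $E$ is effective by (b) and (T).

Suppose $N$ had a connected cover $\tilde N$ of finite degree $m>1$. Then $X$ would have the symplectic cover $M\#\big((m-1)M\#\tilde N\big)$, in which both summands have $b^+>0$. The first paragraph, applied to this cover, rules that out. ∎

**Proof of Theorem A.** We first recall the standard argument that $K\cdot C\ge0$ for every curve $C$. Suppose $K\cdot C<0$. Since $K$ is effective, (I) forces $C$ to be one of its components, with $C^2<0$. Then
$$-2\le 2g-2\le C^2+K\cdot C\le-2 .$$
So $C$ is an embedded $J$-holomorphic sphere of square $-1$, contrary to minimality.

Now name the summands $M,N$ so that $b^+(M)>0$. The Proposition gives
$$0\le K\cdot E\le-b_2(N),$$
so $b_2(N)=0$. It also shows that $\pi_1(N)$ has no non-trivial finite quotient, so $H_1(N;\mathbb Z)=0$. By duality and universal coefficients, $N$ is an integral homology sphere. ∎

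**Proof of Theorem B.** This uses only the Kähler case of (T). Let $n\ge6$ with $n\equiv2\pmod4$, and let
$$X=\{z_0^n+z_1^n+z_2^n+z_3^n=0\}\subset\mathbb{CP}^3 .$$
This surface is simply connected, with $b^+=2\binom{n-1}3+1$ and $\sigma=-n(n^2-4)/3$. Complex conjugation acts freely and preserves orientation. The quotient $Y$ has fundamental group $\mathbb Z/2$. Multiplicativity of the Euler characteristic and signature gives
$$b^+(Y)=\tbinom{n-1}3,\qquad b^-(Y)=b^+(Y)+n(n^2-4)/6 .$$
Both numbers are positive and even.

Suppose $Y=P\#N$. Since $\mathbb Z/2$ is not a non-trivial free product, we may take $N$ simply connected. Then $X=(\tilde P\#N)\#N$, and the first summand has $b^+\ge b^+(X)/2>0$.

The class $K$ is $n-4$ times the hyperplane class, so it pairs non-negatively with effective classes. The Proposition gives $0\le K\cdot E\le-b_2(N)$. Thus $N$ is a homotopy sphere. ∎

## 4. Proof of the Splitting Lemma

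### Step 1. A degree for the disjoint union

Let $Z=M\sqcup N$. Choose a metric $g$ for which $M$ and $N$ each contain a closed Euclidean unit ball. Let $U$ be the union of these two balls and $r$ the radial coordinate on $U$. Choose a spin$^c$ connection $A_0$ that is flat on $U$, with Dirac operator $D$.

For a pair $u=(a,\phi)$ of an imaginary 1-form and a positive spinor, put
$$Lu=(d^+a,\,D\phi),\qquad Q(u)=(-q(\phi),\,a\cdot\phi),\qquad \mu(u)=Lu+Q(u)-(\eta,0).$$
Here $q$ is the usual quadratic map. The Seiberg–Witten equations for $(A_0+a,\phi)$ are $\mu(u)=0$, with the curvature of $A_0$ absorbed into the perturbation $\eta$. Take $\eta$ generic. As $b^+(Z)>0$, no zero of $\mu$ has $\phi\equiv0$.

To fix the gauge, make the following choices.

* Let $\mathcal H$ be a space of smooth closed imaginary 1-forms that vanish on $U$, mapping isomorphically to $H^1(Z;i\mathbb R)$.
* Let $\Lambda\cong H^1(Z;\mathbb Z)$ be the group of gauge transformations $\gamma$ with $\gamma|_U=1$ and $\gamma^{-1}d\gamma\in\mathcal H$.
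* Let $\operatorname{per}a$ be the vector of integrals of $a$ over fixed loops in $Z\setminus U$ forming a basis of $H_1(Z;\mathbb R)$. The group $\Lambda$ translates this vector by a full lattice.

Let $\mathcal A$ be the space of pairs $(a,\phi)$ of Sobolev class $L^6_1$ with $a\in\mathcal H\oplus\operatorname{im}d^*$. Write $\|\cdot\|$ for its norm. It embeds compactly in $C^0$.

The operator $L:\mathcal A\to L^6$ is Fredholm of index $(d(\mathfrak s_M)+1)+(d(\mathfrak s_N)+1)=1$. The map $\mu-L$ is compact, so $\mu$ is proper on closed bounded sets. The elliptic estimates on $Z$ are
$$\|a\|\le C\big(\|d^+a\|_{L^6}+|\operatorname{per}a|\big),\qquad \|\phi\|\le C\big(\|D\phi\|_{L^6}+\|\phi\|_{L^6}\big). \tag{2}$$

The zeros of $\mu$ are bounded modulo $\Lambda$, by the following argument.

> (∗) Use $\Lambda$ to bound the periods. The Weitzenböck bound controls $\sup|\phi|$. The first equation then bounds $d^+a$, hence $\|a\|$. The second equation bounds $D\phi$, hence $\|\phi\|$.

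The group $G=\{\pm1\}\times\Lambda$, where $-1$ acts by $(a,\phi)\mapsto(a,-\phi)$, acts freely and properly on $\mathcal A^*=\{\phi\not\equiv0\}$. So $\mu$ defines a Fredholm section of index one over $\mathcal A^*/G$, with compact zero set. After a small generic perturbation of the section, this set is a finite union of circles.

Define $\deg\mu\in\mathbb Z/2$ to be the number of these circles over which the double cover $\mathcal A^*/\Lambda\to\mathcal A^*/G$ is non-trivial. This is the value of a fixed class in $H^1(\mathcal A^*/G;\mathbb Z/2)$ on the zero set. By the usual Sard–Smale cobordism argument, it can be computed on any open set containing the zeros. It is unchanged by Fredholm homotopies on such a set whose total zero set is compact.

Using only that $\mu$ has no zero with $\phi\equiv0$, we shall prove that
$$SW(\mathfrak s)=\deg\mu \tag{3}$$
for every $\mathfrak s$ with $d(\mathfrak s)=0$.

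**Equation (3) implies the lemma.** If $b^+(M)>0$ and $d(\mathfrak s_M)<0$, there are no solutions on $M$. Then $\mu$ has no zeros and its degree is $0$. This proves (a).

For (b), apply the identity over $M$ and complex conjugation over $N$ to all the data, including $A_0$ and $\eta$. This real-linear isomorphism carries $\mu$ to the corresponding map for $(\mathfrak s_M,\bar{\mathfrak s}_N)$. It commutes with $-1$ and normalizes $\Lambda$, so it preserves the degree.

### Step 2. The connected sum

Fix a cutoff function $0\le\chi(r)\le1$, supported in $r<1$ and equal to $1$ for $r\le\frac12$. For small $\varepsilon>0$ put
$$B=\{r<\varepsilon\},\qquad w=1+\chi\,\varepsilon^2/r^2 .$$
Identify $\mathbb R^4$ with the quaternions. The map $\iota(x)=\varepsilon^2x^{-1}$, taken from each ball to the other, is conformal and preserves orientation. It exchanges the two annuli $\{2\varepsilon^2<r<\frac12\}$ and is an isometry of $w^2g$ there.

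Gluing by $\iota$ gives $X$, with the smooth metric $g_\varepsilon=w^2g$ (a Schwarzschild neck). We view $X$ as $Z\setminus B$ with its two boundary spheres identified. On $Z\setminus B$ we have $1\le w\le2$, and $\Delta w=O(\varepsilon^2)$ because $r^{-2}$ is harmonic. Hence the scalar curvature $w^{-3}(6\Delta w+\mathrm{scal}_g\,w)$ of $g_\varepsilon$ is bounded independently of $\varepsilon$.

Lift $\iota$ to an involution on spinors. This glues the spin$^c$ structures to $\mathfrak s$, and it glues $A_0$ to a connection on $X$.

The operator $d^+$ is conformally invariant, and the Dirac operator of $g_\varepsilon$ is $w^{-5/2}Dw^{3/2}$. After multiplying spinors by $w^{3/2}$, the equations on $(X,g_\varepsilon)$ therefore read
$$Lv+Q_\varepsilon(v)=(\eta_\varepsilon,0)\quad\text{on }Z\setminus B,\qquad Q_\varepsilon(a,\phi)=(-w^{-1}q(\phi),\,a\cdot\phi). \tag{4}$$
From now on, sections over $Z\setminus B$ are regarded as elements of $L^6(Z)$ by extension by zero, after any derivatives have been taken.

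Choose the perturbations $\eta_\varepsilon$ generic on $X$, uniformly bounded, and converging to $\eta$ in $L^6$. To do so, cut $\eta$ off inside $r<2\varepsilon$ and perturb it slightly.

In this description the transition map $\iota^*$ is pullback on forms and the Kelvin transform on spinors. The latter has conformal weight $\frac32$ on positive spinors and $\frac52$ on negative spinors, so $\iota^*$ commutes with $L$. As $\iota$ has conformal factor $\varepsilon^2/r^2$,
$$|\iota^*a|=(\varepsilon/r)^2\,|a|\circ\iota,\qquad |\iota^*\phi|=(\varepsilon/r)^3\,|\phi|\circ\iota . \tag{5}$$

### Step 3. The method of images

For $u\in\mathcal A$ define
$$\Gamma u=u+\chi\,\iota^*u\quad\text{on }Z\setminus B .$$
Since $u+\iota^*u$ is $\iota$-invariant on the annuli, $\Gamma u$ is an $L^6_1$ configuration on $X$. We have
$$L\Gamma u=Lu+\chi\,\iota^*(Lu|_B)+Ru\quad\text{on }Z\setminus B,\qquad Ru=[L,\chi]\,\iota^*u. \tag{6}$$
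The operator $R$ involves no derivatives of $u$.

Let $\rho=\min(1,\varepsilon^2/r^2)$ on $U$, and $\rho=0$ elsewhere. Then $\|\rho\|_{L^6}\to0$ as $\varepsilon\to0$. By (5), on all of $Z$,
$$|\Gamma u-u|+|Ru|\le C\rho\,\|u\|, \tag{7}$$
with $C$ independent of $\varepsilon$. This holds for the form and spinor components separately.

Let $V=\{u\in\mathcal A: Lu|_B=0\}$. For $u\in V$, equation (6) says $L\Gamma u=Lu+Ru$. For small $\varepsilon$, the errors (7) can thus be absorbed into the left sides of (2). Uniformly in $\varepsilon$, for $u\in V$ we get
$$\|a\|\le C\big(\|d^+\Gamma a\|_{L^6}+|\operatorname{per}\Gamma a|\big),\qquad \|\phi\|\le C\big(\|D\Gamma\phi\|_{L^6}+\|\Gamma\phi\|_{L^6}\big). \tag{8}$$

Let $\mathcal A_X$ be the space of $L^6_1$ pairs on $X$, modulo the subspace of exact 1-forms.

**Claim.** *For small $\varepsilon$, the map $\Gamma:V\to\mathcal A_X$ is an isomorphism.*

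Consider
$$\Theta:\mathcal A\to\mathcal A_X\oplus L^6(B),\qquad \Theta u=(\Gamma u,\ Lu|_B).$$
The operator $L_X:\mathcal A_X\to L^6(Z\setminus B)$ induced by $L$ is Fredholm of index $d(\mathfrak s)+1=1$.

By (6), the composite $(L_X\oplus\mathrm{id})\Theta$ equals $TL+R$. Here $T$ is a triangular automorphism of $L^6(Z)=L^6(Z\setminus B)\oplus L^6(B)$, and $R$ is compact. The composite therefore also has index one, so $\Theta$ is Fredholm of index zero.

If $\Theta u=0$, then $u\in V$, the form $\Gamma a$ is exact, and $\Gamma\phi=0$. By (8), $u=0$. Hence $\Theta$ is an isomorphism, which proves the Claim.

Thus $\Gamma V$ consists of all pairs on $X$ whose 1-form lies in a certain complement of the exact forms. Every configuration on $X$ is gauge equivalent to one of these. The complement contains $\mathcal H\cong H^1(X;i\mathbb R)$, so its closed elements are exactly $\mathcal H$. The residual gauge group is therefore $U(1)\times\Lambda$.

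The map $\Gamma$ is equivariant for this group, because $\iota^*$ is complex linear on spinors and $\Lambda$ acts trivially over $U$.

### Step 4. A straight-line homotopy

Define a $U(1)\times\Lambda$-equivariant map $\mu_\varepsilon:\mathcal A\to L^6(Z)$ by
$$\mu_\varepsilon(u)=Lu+Ru+Q_\varepsilon(\Gamma u)-(\eta_\varepsilon,0).$$
Like $\mu$, it is $L$ plus a compact polynomial map. The last three terms vanish on $B$. Hence $\mu_\varepsilon(u)=0$ exactly when $u\in V$ and $\Gamma u$ solves (4).

By Step 3, the zero set of $\mu_\varepsilon$ modulo $\Lambda$ consists of one free $U(1)$-orbit for each point of the moduli space of $X$. These zeros are transverse. Indeed, the kernel of the derivative lies in $V$, so by the Claim and the genericity of $\eta_\varepsilon$ it is the tangent line to the orbit; and the index is one.

Each orbit double covers its image in $\mathcal A^*/G$ non-trivially. Therefore
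$$\deg\mu_\varepsilon=SW(\mathfrak s).$$

It remains to compare $\mu_\varepsilon$ with $\mu$. We have two facts.

* **Convergence.** By (7), the bound $|w-1|\le\rho$ on $Z\setminus B$, and the choice of $\eta_\varepsilon$, we have $\mu_\varepsilon\to\mu$ uniformly on bounded subsets of $\mathcal A$.
* **A uniform bound.** The Weitzenböck bound on $(X,g_\varepsilon)$ is uniform in $\varepsilon$, by Step 2. Apply argument (∗) to $\Gamma u$, using (8) in place of (2) and the bound $\sup|\Gamma a|\le C\|a\|$. This gives a constant $c$ such that, for all small $\varepsilon$, every zero of $\mu_\varepsilon$ or $\mu$ has a $\Lambda$-translate of norm less than $c$.

Let $\Omega=\Lambda\cdot\{u\in\mathcal A^*:\|u\|<c\}$. This open, $G$-invariant set contains all zeros of $\mu$ and $\mu_\varepsilon$. The set
$$F=\{u\in\mathcal A:\|u\|\le c\}\setminus\Omega$$
is closed and bounded, and contains no zero of $\mu$. By properness, $\|\mu\|_{L^6}\ge\delta$ on $F$ for some $\delta>0$.

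For small $\varepsilon$, the homotopy $(1-t)\mu+t\mu_\varepsilon$ therefore has no zero on $F$. Its zero set in $[0,1]\times\Omega/G$ is then the image of its zero set in $[0,1]\times\{\|u\|\le c\}$. That set is compact, because the homotopy is $L$ plus a compact map. Hence
$$\deg\mu=\deg\mu_\varepsilon=SW(\mathfrak s).$$
This proves (3) and the Splitting Lemma. ∎
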